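\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title[Seven plane vectors and gkz-rationality]{A short proof of the
classification of gkz-rational toric fourfolds in ${\mathbb P}^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Cattani and Dickenstein classified the configurations of seven plane
vectors whose non-splitting cocircuits are balanced, and deduced that
every gkz-rational toric fourfold in $\mathbb P^6$ comes from an essential
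Cayley configuration. We give short, self-contained proofs of both
theorems. After opposite vectors are cancelled, a pairing argument shows
that no two of the remaining vectors are parallel, and convexity shows
that they form a regular polygon.
\end{abstract}

\maketitle

\section{Introduction}

A finite multiset $B$ of non-zero vectors in $\R^2$ is {\em balanced} if,
for each $u\in B$, the multiset
$$\{\det(u,b)\,:\,b\in B\}$$
is invariant under change of sign.

Configurations of at most six vectors were treated by Cattani, Dickenstein
and Sturmfels \cite{rhf}, and those of seven by Cattani and Dickenstein
\cite[Theorem~2.8]{cd}. Ressayre \cite{ressayre} proved that a balanced
configuration of pairwise independent vectors is a linear image of a
regular polygon.

The notion comes from the theory of $A$-hypergeometric functions
\cite{gkz89}. A lattice configuration $A$ is {\em gkz-rational} if its
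discriminant $D_A$ is not a monomial and divides the reduced denominator of
some rational $A$-hypergeometric function. Essential Cayley configurations
are gkz-rational \cite[Theorem~1.5]{rhf}, and
\cite[Conjecture~1.3]{rhf} predicts that there are no others. The main
result of \cite{cd}, Theorem~3.4 there, confirms this for seven points in
dimension four. Cattani, Dickenstein and Rodr\'{\i}guez Villegas
\cite{cdrv} later settled all of codimension two, using the
Beukers--Heckman classification of algebraic hypergeometric functions
\cite{bh}.

In this paper we reprove Theorems~2.8 and~3.4 of \cite{cd} from the
definitions. The original proof of the first is a case analysis, in four
lemmas, of the ways to distribute seven vectors among lines. It relies on
the classification for five vectors and on Ressayre's theorem. In
\S\ref{geom} a single pairing argument, Lemma~\ref{pairing}, replaces the
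four lemmas and the five-vector classification. We then prove Ressayre's
theorem in three paragraphs by looking at the convex hull of $B$ and $-B$.
In \S\ref{hyper} we deduce the second theorem. The description of
codimension-two discriminants in \cite{elim}, on which \cite{cd} depends,
is not needed: it is enough to follow one line of zeros of $D_A$. We do not
revisit the results of \cite{cd} on toric residues.

Several ideas are borrowed. The pairings are those of \cite{ressayre}.
Removing or adding opposite vectors in a Gale dual is a known device; see
\cite{cdrv,kn}. The count of supporting lines in the proof of
Theorem~\ref{uniform} comes from discrete tomography; see the proof of
\cite[Theorem~2.2]{al} and the earlier papers \cite{renyi,bl}. In
\S\ref{hyper} we use the Horn--Kapranov parametrization of the discriminant
\cite{kapranov}, and we keep the strategy of \cite{cd,rhf} of expanding a
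solution in one variable. The second step in the proof of
Theorem~\ref{necessary} is an elementary version of a lemma due to
Musta\c{t}\u{a} \cite[Lemma~3.3]{rhf}. The comparison of roots modulo $\Z$
in the third step comes from the proof of \cite[Theorem~2.3]{rhf}.

\section{Classification of planar configurations}\label{geom}

In this section a {\em configuration} is a finite multiset of non-zero
vectors in $\R^2$. A {\em line} passes through the origin unless it is
called affine.

\begin{definition}
Let $B$ be a configuration. A line $L=\R u$ {\em splits} if the vectors of
$B$ on $L$, if any, add up to zero. It is {\em balanced} if the multiset
$\{\det(u,b):b\in B\}$ is invariant under change of sign. We call $B$
{\em uniform} if its vectors are pairwise linearly independent.
\end{definition}

The non-empty sets $B\cap L$ are the cocircuits of \cite{cd}. Two facts are
immediate from the definition.

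\begin{itemize}
\item[(P)] A line $L$ is balanced if and only if the vectors off $L$ can be
grouped in pairs $\{b,b'\}$ with $b+b'\in L$. In particular, their number
is then even. We fix such a grouping and call $b'$ the {\em $L$-partner}
of $b$.
\item[(O)] Adding or deleting an {\em opposite pair} $\{b,-b\}$ changes
neither the set of splitting lines nor the set of balanced lines.
\end{itemize}

By a {\em regular $k$-gon} we mean an image under $GL(2,\R)$ of the set of
$k$-th roots of unity in $\C=\R^2$. Its reflections show that it is
balanced. A regular triangle is just a triple of vectors which span the
plane and have sum zero.

\begin{theorem}\label{classification}
Let $B$ be a configuration of seven vectors which span $\R^2$ and have sum
zero. Then $B$ falls under exactly one of these cases:
\begin{itemize}
\item[a)] some non-splitting line is unbalanced;
\item[b)] $B$ is a regular heptagon;
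\item[c)] every line splits;
\item[d)] $B$ consists of a regular triangle and two opposite pairs;
\item[e)] $B$ consists of a regular pentagon and one opposite pair.
\end{itemize}
\end{theorem}

These are the five cases of \cite[Theorem~2.8]{cd}. Indeed, in c) each line
meeting $B$ carries at least two vectors, so $B$ is a union of two or three
cocircuits with sum zero. Thus in c), d) and e) the configuration is
{\em reducible}: a non-empty proper part of it has sum zero. In b) it is
not, because $1+X+\dots+X^6$ is irreducible over $\mathbb Q$. The further
hypothesis in \cite{cd}, that no line carries five of the vectors, will not
be used.

The five families in \cite[Corollary~2.9]{cd} can be described together.

\begin{corollary}
Seven non-zero plane vectors are balanced if and only if they lie on a
line, or they consist of a regular $k$-gon, $k\in\{3,5,7\}$, and opposite
pairs on lines through its vertices.
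\end{corollary}

\begin{proof}
Sufficiency follows from (O). Suppose $B$ is balanced and spans the plane.
Its sum $\sigma$ satisfies $\det(u,\sigma)=0$ for all $u\in B$, so
$\sigma=0$. By (P), each line meeting $B$ carries an odd number of vectors.
This excludes c), since $7$ is not a sum of two or more odd numbers greater
than $1$. In d) and e) it puts each opposite pair on the line through a
vertex.
\end{proof}

Theorem~\ref{classification} will follow at once from the next two results.

\begin{lemma}\label{pairing}
Let $C$ be a configuration with sum zero and no opposite pair, whose
cardinality is odd and at most seven. Suppose that some line does not
split, and that every non-splitting line is balanced. Then $C$ is uniform.
\end{lemma}

\begin{proof}
Write $|L|$ for the number of vectors of $C$ on $L$. No line has $|L|=2$,
for it would be non-splitting with an odd number of vectors off it. There
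are at least three non-splitting lines, since the sums along them are
non-zero, are pairwise independent, and add up to zero.

Suppose that a line $M$ has $|M|\geq3$, and let $L\neq M$ be non-splitting.
Two vectors on $M$ cannot be $L$-partners, as their sum would lie in
$L\cap M=\{0\}$. So the $L$-partners of the vectors on $M$ lie off
$L\cup M$, and
$$2|M|+|L|\ \leq\ |C|\ \leq\ 7.$$
Hence $|M|=3$, $|L|=1$, and there are four vectors $c_1,\dots,c_4$ off $M$.
There are at least two choices of $L$, and no line carries exactly two
vectors. So each $c_i$ is alone on its line, and we may take $L=\R c_i$ for
any $i$. The three vectors on $M$ are then paired with the three $c_j$,
$j\neq i$.

Take $M$ as the first axis and write $c_j=r_j(s_j,1)$, numbered so that
$s_1<s_2<s_3<s_4$. The $\R c_i$-partner of $c_j$ lies on $M$, so it equals
$$\bigl(r_j(s_i-s_j),\,0\bigr).$$
For fixed $j$, the three indices $i\neq j$ give three distinct vectors,
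hence all the vectors of $C$ on $M$. For $j=1$ they point in the same
direction, and for $j=2$ they do not. This is a contradiction.
\end{proof}

\begin{theorem}[Ressayre]\label{uniform}
If $C$ is a uniform balanced configuration of $k\geq2$ vectors, then $k$ is
odd and $C$ is a regular $k$-gon.
\end{theorem}

\begin{proof}
By (P), $k$ is odd. Let $K$ be the convex hull of the $2k$ points of
$C\cup(-C)$. For $c\in C$, the function $\det(c,\cdot)$ takes the same
values on $C$ as on $-C$. So an affine line parallel to $c$ which meets one
of these sets meets the other. In particular, both supporting lines of $K$
parallel to $c$ contain edges. This produces $2k$ edges. Hence all $2k$
points are vertices of $K$, there are no other edges, and each edge joins
$C$ to $-C$. Label the vertices counterclockwise as $v_i$, $i\in\Z/2k\Z$,
with $C$ given by the even indices. Then $v_{i+k}=-v_i$.

The affine lines parallel to $v_i$ join the vertices in pairs. So if we
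slide the chord $v_iv_{i+k}$ parallel to itself across $K$, its two ends
always reach vertices at the same moment. Thus $v_{i+j}$ is paired with
$v_{i+k-j}=-v_{i-j}$, which means that
\begin{equation}\label{chords}
\det(v_i,v_{i+j})\ =\ \det(v_{i-j},v_i).
\end{equation}
The function $i\mapsto\det(v_i,v_{i+j})$ therefore has period $j$. It also
has the odd period $k$, so for $j=1,2$ it is a constant $\delta_j$. By
(\ref{chords}) with $j=1$, the vector $v_{i-1}+v_{i+1}$ is a multiple of
$v_i$. Taking its determinant with $v_{i-1}$, we find
$$v_{i-1}+v_{i+1}\ =\ (\delta_2/\delta_1)\,v_i\qquad\text{for all }i.$$

Let $T$ be the linear map with $Tv_0=v_1$ and $Tv_1=v_2$. The recurrence
gives $Tv_i=v_{i+1}$ for all $i$. So $T$ has determinant $1$ and order
$2k$, and it is a rotation for an inner product obtained by averaging over
its powers. Finally, $C$ is an orbit of the rotation $T^2$, which has
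order $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Suppose that neither a) nor c) holds. Delete opposite pairs from $B$ until
none is left. By (O), Lemma~\ref{pairing} applies to the remaining
configuration $C$, which is therefore uniform. Then no line meeting $C$
splits, so $C$ is balanced. By Theorem~\ref{uniform} it is a regular
heptagon, triangle or pentagon, and we are in case b), d) or e).

In cases b), c), d), e) there are respectively $7$, $0$, $3$, $5$
non-splitting lines, all balanced by (O). So the five cases exclude one
another.
\end{proof}

\section{Classification of gkz-rational fourfolds}\label{hyper}

Let $A$ be an integer $d\times n$ matrix of rank $d=n-2$, with distinct
columns $a_1,\dots,a_n$ and with $(1,\dots,1)$ in its row span. Its columns
form a configuration of dimension $d-1$ and codimension two. Choose a basis
$\beta,\gamma$ of the lattice $\ker_\Z A$. The vectors
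$b_i=(\beta_i,\gamma_i)\in\Z^2$ form the {\em Gale dual} $B$ of $A$. They
span the plane and have sum zero, and a change of basis acts on them by
$GL(2,\Z)$. We shall use the two Laurent monomials
$$y=x^\beta,\qquad z=x^\gamma$$
in the variables $x=(x_1,\dots,x_n)$.

\begin{definition}
A function $f(x)$ is {\em $A$-hypergeometric} of degree $\alpha\in\C^d$ if
it satisfies the Euler equations $\sum_i a_i\,x_i\partial_if=\alpha f$ and
the toric equations $\partial^uf=\partial^{u'}f$ for all $u,u'\in\N^n$ with
$Au=Au'$.
\end{definition}

The {\em Cayley configuration} of $A_1,\dots,A_{r+1}\subset\Z^r$ is
$$\bigcup_{i=1}^{r+1}\ \{e_i\}\times A_i\ \subset\ \Z^{r+1}\times\Z^r.$$
It is {\em essential} if $\dim\sum_{i\in I}A_i\geq|I|$ for all proper
subsets $I$ of $\{1,\dots,r+1\}$. Matrices with the same kernel define
affinely equivalent configurations.

Let $\nabla$ be the closure of the set of $x\in\C^n$ for which
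$\sum_ix_it^{a_i}$ has a singular zero $t\in(\C^*)^d$. The discriminant
$D_A$ is the irreducible equation of $\nabla$ if $\nabla$ is a
hypersurface, and is $1$ otherwise \cite{gkzbook}. A point $t$ is a
singular zero exactly when $\sum_ix_it^{a_i}a_i=0$. So $\nabla$ is the
closure of the set of points
\begin{equation}\label{horn}
x_i\ =\ t^{-a_i}\langle b_i,s\rangle,\qquad t\in(\C^*)^d,\ s\in\C^2.
\end{equation}

\begin{lemma}\label{nonsplit}
If $D_A$ is not a monomial, then all $b_i$ are non-zero and some line does
not split.
\end{lemma}

\begin{proof}
If $b_i=0$, then $\nabla\subset\{x_i=0\}$ and $D_A$ is a monomial.
Otherwise, at a general point (\ref{horn}),
$$y=\prod_i\langle b_i,s\rangle^{\beta_i},\qquad
z=\prod_i\langle b_i,s\rangle^{\gamma_i}.$$
The vectors on a splitting line contribute a constant to each product,
because their linear forms are proportional and their exponents add up to
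zero. If all lines split, then $y$ and $z$ are both constant on a dense
subset of $\nabla$. Hence $\dim\nabla\leq n-2$ and $D_A=1$.
\end{proof}

\begin{theorem}\label{necessary}
If $A$ is gkz-rational, then every non-splitting line of its Gale dual is
balanced.
\end{theorem}

\begin{proof}
Choose $\beta,\gamma$ so that the given line is the second axis and
$$\lambda\ :=\ \sum_{\beta_i=0}\gamma_i\ >\ 0.$$
We must show that the multiset $\{\beta_1,\dots,\beta_n\}$ is invariant
under change of sign.

Let $f=P/Q$ be $A$-hypergeometric, with $P,Q$ coprime and $D_A$ dividing
$Q$. Each Euler equation $Ef=\alpha_jf$ shows that $Q$ divides $EQ$. So
$Q$, and then $P$, is an eigenvector of $E$. Thus the exponents occurring
in $Q$ are congruent modulo $\ker_\Z A$, and so are those in $P$. We may
therefore write
$$f\ =\ x^v\,p(y,z)/q(y,z),\qquad v\in\Z^n,$$
where $p,q\in\C[y,z]$ are divisible by neither $y$ nor $z$, and agree with
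$P,Q$ up to Laurent monomials in $x$. In particular, $p$ and $q$ are
coprime.

\smallskip\noindent{\em Step 1: $q(y,0)$ has a root $y_0\neq0$.}
By (\ref{horn}), $Q$ vanishes at $x=\beta+\varepsilon\gamma$. For small
$\varepsilon\neq0$ this point has no zero coordinate, so $q$ vanishes there
too. As $\varepsilon\to0$ we have
$$y\ \to\ y_0:=\prod_{\beta_i\neq0}\beta_i^{\beta_i},\qquad
z=O(\varepsilon^\lambda).$$
Hence $q(y_0,0)=0$.

\smallskip\noindent{\em Step 2: in the expansion
$p/q=\sum_{\ell\geq0}R_\ell(y)z^\ell$, some $R_\ell\in\C(y)$ has a pole at
$y_0$.}
Since $p$ and $q$ are coprime, there are $g,h\in\C[y,z]$ such that $gp+hq$
is a non-zero polynomial $\rho(z)$. The first non-zero coefficient in the
expansion of
$$g\cdot(p/q)+h\ =\ \rho(z)/q$$
is a constant multiple of $1/q(y,0)$, which has a pole at $y_0$. This would
be impossible if all the $R_\ell$ were regular at $y_0$.

\smallskip\noindent{\em Step 3: comparison of roots.}
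Fix such an $R=R_\ell$, and put $w=v+\ell\gamma$ and $\theta=y\,d/dy$. On
the term $x^vz^\ell R(y)=x^wR(y)$, the operator $x_i\partial_i$ acts by
applying $\beta_i\theta+w_i$ to $R$. Let $\beta^\pm\in\N^n$ be the positive
and negative parts of $\beta$. Multiply the toric equation
$\partial^{\beta^+}f=\partial^{\beta^-}f$ by $x^{\beta^+}=y\,x^{\beta^-}$
and take the coefficient of $x^vz^\ell$. The result is
\begin{equation}\label{ode}
F_+(\theta)R=y\,F_-(\theta)R,\qquad
F_\pm(m):=\prod_{\pm\beta_i>0}\ \prod_{j=0}^{|\beta_i|-1}(\beta_im+w_i-j).
\end{equation}
Expanding $y^{-m-1}$ at $y_0$ shows that
$$\operatorname{Res}_{y_0}\,R(y)\,y^{-m-1}dy\ =\ y_0^{-m}\,\pi(m),
\qquad m\in\Z,$$
where $\pi$ is a non-zero polynomial, of degree one less than the order of
the pole. Replacing $R$ by $\theta R$ multiplies this residue by $m$, and
replacing $R$ by $yR$ changes $m$ to $m-1$. So (\ref{ode}) gives the
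polynomial identity
\begin{equation}\label{recurrence}
F_+(m)\,\pi(m)\ =\ y_0\,F_-(m-1)\,\pi(m-1).
\end{equation}
It follows that $F_+$ and $F_-$ have equally many roots, counted with
multiplicity, in each class of $\C/\Z$. The roots contributed by the index
$i$ run once through $(\beta_i^{-1}\Z)/\Z$. Counting those in the class of
$1/e$, we obtain
$$\#\{i:\beta_i>0,\ e\mid\beta_i\}\ =\ \#\{i:\beta_i<0,\ e\mid\beta_i\}$$
for every integer $e\geq1$. By descending induction on $e$, the values $e$
and $-e$ occur equally often among the $\beta_i$.
\end{proof}

\begin{theorem}\label{main}
Every gkz-rational configuration $A$ of dimension four and codimension two
is affinely equivalent to an essential Cayley configuration.
\end{theorem}

\begin{proof}
Here $n=7$. By Lemma~\ref{nonsplit} and Theorem~\ref{necessary}, the Gale
dual $B$ falls under case b), d) or e) of Theorem~\ref{classification}. If
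a regular $k$-gon lies in $\Z^2$, the linear map which turns it by one step
has a rational matrix. Its trace $2\cos(2\pi/k)$ is then rational, which
fails for $k=5,7$. So $B$ consists of two opposite pairs $B_1,B_2$ and a
regular triangle $B_3$. Each block $B_k$ has sum zero and rank $|B_k|-1$.

The indicator vectors of the three blocks lie in the lattice of integer
relations among the $b_i$, which has rank five. They span a saturated
sublattice, so they extend to a basis. The matrix with this basis as its
rows has the same kernel as $A$. It is the Cayley configuration of sets
$A_1,A_2,A_3\subset\Z^2$ with $2$, $2$ and $3$ distinct points. In
particular $\dim A_i\geq1$.

Let $\{i,j,k\}=\{1,2,3\}$. The relations among the $7-|B_k|$ columns in
blocks $i$ and $j$ correspond to the vectors $s\in\R^2$ orthogonal to
$B_k$, which form a space of dimension $3-|B_k|$. So these columns have
rank $4$. Their rank also equals $2+\dim(A_i+A_j)$. Hence
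$\dim(A_i+A_j)=2$, and the configuration is essential.
\end{proof}

\begin{example}
For the configuration of Appell's series $F_2$ we may take
$$\beta=(1,-1,0,0,-1,1,0),\qquad\gamma=(0,0,1,-1,-1,0,1).$$
The first four Gale vectors form two opposite pairs, and the last three a
regular triangle. The second axis is non-splitting, with $\lambda=1$ and
$y_0=1$. For the solution $f=1/\bigl(x_1x_3x_5(1-y-z)\bigr)$ given in
\cite[\S3]{cd}, we find $R_\ell=(1-y)^{-\ell-1}$ and
$\pi(m)=-\binom{m+\ell}{\ell}$. Identity (\ref{recurrence}) becomes
$$(m-1)\,m\,\binom{m+\ell}{\ell}\ =\
(m-1)(m+\ell)\binom{m+\ell-1}{\ell}.$$
\end{example}

\end{document}
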